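# Perfectly Secure Quantum Ciphertext Dimension Reduction with Pauli Decryption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum principal component extraction (QPCE) reduces the dimension of quantum data by thresholding the eigenvalues of a density matrix. Gong, Dong, Gani and Qi showed how to run it on encrypted data, non-interactively and with perfect security. Their client must store one qubit and perform one adaptive measurement for every T gate of the circuit. Known ways of removing this work need a computational assumption or superpolynomial resources. We remove it at polynomial cost, with no assumption. Our client sends one-time-padded data and a stabilizer state, and keeps only a classical key. The server chooses the threshold, or any Lipschitz spectral filter, and returns the output qubits with a classical string. The client decrypts with one Pauli operator. The construction rewrites QPCE as a non-adaptive sequence of swap tests, and then evaluates such a sequence under encryption at a cost polynomial in its length. The number of returned qubits is optimal, and the classical string cannot be eliminated.

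## 1 Introduction

A client who stores quantum data in the cloud may want the server to extract its main features without learning anything about it. Quantum homomorphic encryption (QHE) addresses this need with one message in each direction. Clifford gates are easy to evaluate on data hidden by the quantum one-time pad [1]. Other gates leave errors that depend on the secret key, and QHE schemes differ in how they remove these errors.

In 2015, Broadbent and Jeffery [2] proposed the EPR scheme, which postpones the corrections until decryption. Liang [3] developed perfectly secure schemes of this type. For a circuit with $M$ T gates they require $M$ adaptive measurements by the client, and this is still the cost in recent applications [4]. Dulek, Schaffner and Speelman [5] and Mahadev [6] avoid these measurements under computational assumptions. With information-theoretic security, short replies are impossible for large classes of circuits [7, 8].

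If the classical key update is left to the client, perfect security can be combined with Pauli decryption. This follows from the AUX scheme [2] or from the garden-hose protocols of Speelman [9], but the cost is at least exponential in the T-depth. In 2026, Girish, May, Parham and Yuen [10] refined such bounds in terms of ordinary depth. Folkertsma and Speelman [11] compiled circuits of depth $D$ to constant T-depth, with a width overhead of $2^{O(D^2)}$. All of these bounds are superpolynomial once the depth exceeds a logarithm.

Quantum principal component analysis is a deep computation. Lloyd, Mohseni and Rebentrost [12] simulate $e^{-i\rho t}$ to error $\varepsilon$ by consuming $O(t^2/\varepsilon)$ copies of $\rho$ one after another, and this number of copies is optimal [13]. Gong et al. [14] added phase estimation and a controlled rotation to obtain QPCE, which replaces each eigenvalue $\lambda$ by $(\lambda-\tau)_+$. They combined it with Liang's scheme to obtain quantum homomorphic ciphertext dimension reduction (QHEDR), and left the reduction of the client's workload as future work. In their circuit, $M$ grows with the number $n$ of qubits of $\rho$, with $1/\tau$ and with $1/\varepsilon$.

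Our contributions are as follows.

- We give a QHEDR scheme of size $\mathrm{poly}(n,1/\tau,1/\varepsilon)$ with perfect security, a classical secret key and Pauli decryption (Theorem 3). To our knowledge, no earlier scheme has all four properties.
- We obtain it from a general scheme for arbitrarily long sequences of Hadamard tests of Clifford unitaries (Theorem 2), and a QPCE algorithm of this form (Theorem 1). The algorithm uses $O(1/(\tau\varepsilon)^2)$ copies. Without encryption it has polylogarithmic depth.
- We show that the quantum part of the reply is optimal, and that the whole reply must grow with the sharpness of the allowed filters (Proposition 1).

Section 2 gives preliminaries. Section 3 presents the algorithm, and Section 4 the encrypted scheme. Section 5 works through a small example by hand. Section 6 analyzes correctness, security and decryption cost, and Section 7 concludes.

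## 2 Preliminaries

### 2.1 Quantum computation

For $k=(a,b)\in\mathbb F_2^{2N}$, let $P_k=X^aZ^b$. A register in the state $P_k|\psi\rangle$ has *plaintext* $|\psi\rangle$ and *pad* $k$. A uniformly random pad makes the register maximally mixed and independent of every other system [1]. A Clifford unitary $C$ satisfies $CP_kC^\dagger\propto P_{\Gamma k}$ for a linear map $\Gamma$.

We write $R(\theta)=\mathrm{diag}(1,e^{i\theta})$, so that $XR(\theta)X\propto R(-\theta)$. The *error* of a channel is the largest trace distance between its output and the ideal output, over all inputs with a reference system.

Alice is the client and Bob is the server. Alice sends one message, consisting of a ciphertext and an evaluation key, and Bob sends one reply. Keys are used once. A scheme is *perfectly secure* if Alice's message is in a fixed state, independent of her input and of any reference system.

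### 2.2 Quantum teleportation

Suppose Bob holds $N$ Bell pairs whose right halves have been multiplied by $P_p$. He measures an $N$-qubit register and the left halves in the Bell basis. The outcome $m$ is uniform, and the content of the register moves to the right halves, multiplied by $P_{p\oplus m}$ up to a phase. If $p$ is uniform, the pairs are maximally mixed.

### 2.3 Key update programs

During evaluation, a pad bit depends both on Alice's secret randomness and on Bob's measurement outcomes. We track this dependence with a reversible version of the garden-hose model [9, 15].

A *$(w,h)$-program* is a sequence of at most $h$ permutations of $\{0,1\}^w$. Each step is publicly assigned to one party. Alice's permutations are determined by her randomness, and Bob's by his outcomes so far. The program *computes* the bit $f$ if it maps $(0^{w-1},c)$ to $(0^{w-1},c\oplus f)$ for both values of $c$. Unused work bits may be added freely. We use three rules.

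1. A bit known to one party has a $(1,1)$-program. The inner product of Bob's string $m$ with Alice's string $\Delta$, both of length $j$, has a $(2,3j)$-program. For each $i$, Bob adds $m_i$ to the work bit, Alice adds $\Delta_i$ times the work bit to the output, and Bob clears the work bit.
2. Concatenating programs computes the XOR of their bits.
3. The AND of two bits with $(w,h)$-programs has a $(w+2,4h+1)$-program. Compute both bits into fresh work bits, apply a Toffoli gate, and run both programs again to clear those bits.

A pad has $(w,h)$-programs if each of its bits has one.

## 3 Quantum principal component extraction algorithm

Let $\rho=\sum_k\lambda_k|e_k\rangle\langle e_k|$ be an unknown $n$-qubit state of any rank. Fix $\Lambda\ge1$ and $0<\varepsilon\le1/2$. A *filter* is a $\Lambda$-Lipschitz function $\alpha:[-1,1]\to\mathbb R$, which we assume can be evaluated efficiently. The task is to apply

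$$U_\alpha=\exp\big(-i\,Z_F\otimes\alpha(\rho)\big)$$

to a flag qubit $F$ and an $n$-qubit target $Q_0$.

For QPCE, take $\alpha(\lambda)=\arcsin(1-\tau/\lambda)$ for $\lambda>\tau$, and $\alpha(\lambda)=0$ otherwise. With $u=\tau/\lambda\in(0,1)$, the derivative is $u^{3/2}/(\tau\sqrt{2-u})\le1/\tau$, so $\Lambda=1/\tau$. If the flag starts in $|+\rangle$, the branch in which it ends in $|-\rangle$ applies $-i\sin\alpha(\rho)$ to the target. This branch performs the transformation of [14],

$$\sum_k\lambda_k|e_k\rangle|v_k\rangle\ \longmapsto\ \sum_k(\lambda_k-\tau)_+|e_k\rangle|v_k\rangle ,$$

where the $|v_k\rangle$ are orthonormal states of an untouched register. It occurs with probability $p_\tau=\sum_k(\lambda_k-\tau)_+^2/\sum_k\lambda_k^2$. Conditioning on it turns error $\varepsilon$ into $O(\varepsilon/p_\tau)$.

**Theorem 1.** *The randomized algorithm of Section 3.2 implements $U_\alpha$ with error $\varepsilon$ from $W=\lceil16\Lambda^2/\varepsilon^2\rceil$ copies of $\rho$. For $\alpha(\lambda)=t\lambda$ with $t=\Lambda$, it suffices to take $W=\lceil2t^2/\varepsilon\rceil$. With arbitrary two-qubit gates, the algorithm has size $\mathrm{poly}(n,\Lambda/\varepsilon)$ and depth $O(\log^2(\Lambda/\varepsilon)+\log n)$.*

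### 3.1 Quantum state preparation

Place the copies in registers $Q_1,\dots,Q_W$, and let $S_{ij}$ swap $Q_i$ with $Q_j$. Define

$$A'=\sum_{1\le i<j\le W}S_{ij},\qquad A=\sum_{0\le i<j\le W}S_{ij},\qquad J=A-A'=\sum_{i=1}^WS_{0i}.$$

The operator $A$ commutes with every $S_{ij}$, and $A'$ commutes with those having $i,j\ge1$. All three operators have integer eigenvalues, because they are sums of Jucys–Murphy elements, which commute and have integer spectra [16].

The first lemma shows that $J/W$ can stand in for $\rho$. For spins, a related use of exchange coupling to a large reference system appears in [17].

**Lemma 1.** *Let $V_\alpha=\exp(-iZ_F\otimes\alpha(J/W))$. Applying $V_\alpha$ and discarding the copies implements $U_\alpha$ with error at most $2\Lambda/\sqrt W$. For $\alpha(\lambda)=t\lambda$, the error is at most $t^2/W$.*

*Proof.* Let $|\Omega\rangle$ purify $\rho^{\otimes W}$. Then $E=\langle\Omega|V_\alpha|\Omega\rangle$ is one Kraus operator of the channel. Its block for $Z_F=z$ is

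$$E_z=\mathrm{tr}_{Q_1\cdots Q_W}\big[e^{-iz\alpha(J/W)}(I\otimes\rho^{\otimes W})\big].$$

If a unitary $u$ commutes with $\rho$, then $u^{\otimes(W+1)}$ commutes with both factors inside the trace, so $u$ commutes with $E_z$. Hence $E_z$ is diagonal in the basis $\{|e_k\rangle\}$. Its $k$-th entry is $\mathbb E\,e^{-iz\alpha(\xi_k)}$, where $\xi_k$ is the outcome of measuring $J/W$ on $|e_k\rangle\langle e_k|\otimes\rho^{\otimes W}$.

In that state, $\langle S_{0i}\rangle=\lambda_k$ and $\langle S_{0i}S_{0j}\rangle=\lambda_k^2$ for $i\ne j$. Thus $\xi_k$ has mean $\lambda_k$ and variance $(1-\lambda_k^2)/W$. The Lipschitz condition gives $\|E-U_\alpha\|\le\eta$ with $\eta=\Lambda/\sqrt W$. In the linear case, the inequality $|e^{ix}-1-ix|\le x^2/2$ allows $\eta=t^2/(2W)$.

For every input $\sigma$, including its reference, $\|E\sigma E^\dagger-U_\alpha\sigma U_\alpha^\dagger\|_1\le2\eta$. The other Kraus operators contribute a positive operator of trace $1-\mathrm{tr}(E\sigma E^\dagger)\le2\eta$. The trace distance is therefore at most $2\eta$. ∎

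### 3.2 Implementation steps

Random swap tests are known to reveal the total spin of qubits [18], and they have been used for Schur sampling [19, 20]. We use a coherent version in which all pairs are chosen in advance. Put

$$B'=\binom W2,\qquad B=\binom{W+1}2,\qquad \nu=\left\lceil8W^2\ln\frac{384W^3}{\varepsilon^2}\right\rceil,\qquad L=\nu(B'+B)=\nu W^2 .$$

**Step 1.** Choose $L$ pairs independently. The first $\nu B'$ are uniform pairs from $\{1,\dots,W\}$. The remaining $\nu B$ are uniform pairs from $\{0,\dots,W\}$.

**Step 2.** For $g=1,\dots,L$, swap pair $g$, controlled on a fresh qubit in the state $|+\rangle$. Then apply $H$ to every control. Control $g$ now holds the outcome $x_g$ of a swap test, corresponding to the eigenvalue $(-1)^{x_g}$.

**Step 3.** Define

$$\ell(x)=\sum_{g>\nu B'}x_g-\sum_{g\le\nu B'}x_g .$$

Let $\hat c(v)$ be an element of $\{-W,\dots,W\}$ nearest to $W-2v/\nu$, and put $\beta(v)=\alpha(\hat c(v)/W)$. Apply the diagonal gate $D=\exp(-i\beta(\ell(x))Z_F)$.

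**Step 4.** Apply $H$ to every control and measure it, obtaining $s_g$. For $g=L,\dots,1$, swap pair $g$ if $s_g=1$. Output $F$ and $Q_0$.

**Lemma 2.** *Before the copies are discarded, these steps implement $V_\alpha$ with error at most $\varepsilon/4$.*

*Proof.* First let $|\psi\rangle$ be a unit vector in the joint eigenspace $A'=b'$, $A=b$, and put $c=b-b'$. Imagine measuring the controls after Step 2.

Tests of the first kind preserve both eigenvalues. Conditioned on the past, each outcome $(-1)^{x_g}$ of this kind therefore has mean $b'/B'$, averaged over its pair. Tests of the second kind preserve $A=b$, so their conditional mean is $b/B$. Since these conditional means are constant, the outcomes are independent. The sum

$$\sum_{g>\nu B'}(-1)^{x_g}-\sum_{g\le\nu B'}(-1)^{x_g}=\nu W-2\ell(x)$$

has mean $\nu c$. By Hoeffding's inequality,

$$\Pr[\hat c(\ell(x))\ne c]\le\delta:=2e^{-\nu/(8W^2)}\le\frac{\varepsilon^2}{192W^3}.$$

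Let $G$ be the isometry of Step 2. On this eigenspace $V_\alpha$ acts as $\exp(-i\alpha(c/W)Z_F)$, and $D$ agrees with it whenever $\hat c=c$. Averaging over the pairs gives $\mathbb E\|(DG-GV_\alpha)|\psi\rangle\|^2\le4\delta$.

There are at most $(2B'+1)(2W+1)\le3W^3$ joint eigenspaces. For an arbitrary unit vector, with a reference, Cauchy–Schwarz gives

$$\mathbb E\|(DG-GV_\alpha)|\psi\rangle\|^2\le12W^3\delta\le\varepsilon^2/16 .$$

Step 4 is equivalent to inverting the gates of Step 2 and discarding the controls. The claim follows by convexity of the trace distance. ∎

Now round each $\beta(v)$ to a multiple of $2\pi/2^{r_0}$, with $2^{r_0}=O(1/\varepsilon)$, so that $D$ changes by at most $\varepsilon/4$ in norm. The next lemma uses the OR reduction of Høyer and Špalek [21] and the parity expansion of Takahashi and Tani [22].

**Lemma 3.** *The rounded gate $D$ has an exact circuit of size $\mathrm{poly}(L)$ and depth $O(\log L)$, made of Clifford gates and three layers of gates $R(\theta)$. All angles are multiples of $2\pi/2^r$, where $2^r=O(L/\varepsilon)$. Only the angles depend on $\alpha$.*

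*Proof.* Let $q$ be least with $2^q>L$. The value $\ell(x)$ lies in an interval of $L+1$ integers. For each $v$ in this interval and each $0\le j<q$, prepare an ancilla $u_{v,j}$ in $|+\rangle$. Apply the phase

$$\exp\big(i\pi\,u_{v,j}(\ell(x)-v)/2^j\big),$$

and then apply $H$ to the ancilla.

If $v=\ell(x)$, all $q$ ancillas of $v$ become $|0\rangle$. Otherwise $\ell(x)-v$ is an odd multiple of $2^j$ for some $j<q$, and ancilla $u_{v,j}$ becomes $|1\rangle$. Consequently

$$\prod_v\exp\Big(-i\beta(v)\,Z_F\prod_{j<q}\frac{I+Z_{v,j}}2\Big)$$

acts as $D$ and leaves the ancillas unchanged. Undo the ancilla computation.

Each of the three diagonal operations is a product of rotations $R(\theta)$ applied to parities of qubits. For the first and third, use $2ux=u+x-(u\oplus x)$. For the second, expand the product over $j$ into $2^q$ terms. All angles are multiples of $2\pi/2^{r_0+q}$. Compute each parity into its own ancilla with CNOT trees, rotate these ancillas in one layer, and uncompute. ∎

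*Proof of Theorem 1.* Lemma 1, Lemma 2 and the rounding contribute errors $\varepsilon/2$, $\varepsilon/4$ and $\varepsilon/4$.

For the depth, fix a basis state of the controls. The swaps then compose to one permutation of the $W+1$ registers. Its matrix $\pi$ can be computed reversibly by a balanced tree of matrix products, in depth $O(\log L\log W)$. Add $\pi$ times the data to blank registers, over $\mathbb F_2$. Clear the old registers by adding $\pi^{\mathsf T}$ times the new ones. These operations take depth $O(\log(nW))$. Finally, uncompute $\pi$.

Step 4 is handled in the same way, and Step 3 by Lemma 3. Since $L=\mathrm{poly}(\Lambda/\varepsilon)$, the bounds follow. ∎

## 4 A dimensionality reduction scheme based on QHE

Even at the depth given by Theorem 1, the general bounds of [9–11] are superpolynomial. We instead use the structure of the algorithm.

A *test circuit* acts on an $N$-qubit data register and is built from Clifford unitaries $C_1,\dots,C_L$. It has three parts.

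- (a) For $g=1,\dots,L$, apply $C_g$ to the data, controlled on a fresh qubit in $|+\rangle$.
- (b) Apply Clifford gates and $d$ layers of rotations $R(\theta)$ to the controls, the data and ancillas. The angles are multiples of $2\pi/2^r$.
- (c) Measure the controls, obtaining $s_1,\dots,s_L$. For $g=L,\dots,1$, apply $C_g^{-s_g}$ to the data. Output some of the data qubits.

The $C_g$ need not commute, and $L$ is unrestricted. By Lemma 3, our algorithm is a test circuit with $d=3$ and $N=n(W+1)+1$, where the data register includes the flag.

**Theorem 2.** *Fix $d$. Every test circuit can be evaluated exactly by a perfectly secure non-interactive scheme with the following properties.*

1. *Encryption is the quantum one-time pad. The evaluation key is a stabilizer state prepared independently of the data. Alice keeps only classical information.*
2. *Bob may choose the angles after receiving Alice's message. None of her operations depends on them.*
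3. *Bob returns the output qubits and a classical string. Alice decrypts with one Pauli operator.*
4. *All running times and message lengths are polynomial in the circuit size and $2^r$.*

**Theorem 3.** *There is a perfectly secure non-interactive scheme of size $\mathrm{poly}(n,\Lambda/\varepsilon)$ in which Alice encrypts a flag, a target and $\lceil16\Lambda^2/\varepsilon^2\rceil$ copies of $\rho$, and keeps a classical key. Bob chooses any filter $\alpha$ and returns $n+1$ qubits and a classical string. After at most $n+1$ single-qubit Pauli gates, Alice holds the output of $U_\alpha$, with error at most $\varepsilon$.*

For QPCE, the register holding $|v_k\rangle$ can be padded, sent and returned unchanged.

### 4.1 Evaluation gadgets

The first gadget evaluates one gate of part (a). The new data pad is known to Alice in advance and does not depend on Bob's outcomes. For this reason the gadget can be repeated without any growth in cost. It combines Kilian's randomization of group products [23] with a two-term superposition like those in Mahadev's encrypted CNOT [6], but needs no trapdoor function.

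**Lemma 4.** *Suppose Alice knows the data pad $k$, and let $C$ be Clifford. Using a $(2N+1)$-qubit stabilizer state from Alice, Bob can apply $C$ to the plaintext, controlled on a new qubit with plaintext $|+\rangle$. The new data pad is a fresh uniform string chosen by Alice. The control's pad has $(2,6N+1)$-programs. Averaged over its fresh randomness, Alice's state is maximally mixed for every $k$.*

*Proof.* Alice chooses $k'\in\mathbb F_2^{2N}$ and $\zeta\in\mathbb F_2$ uniformly. For $s\in\{0,1\}$, put $y_s=k'\oplus\Gamma^sk$, where $\Gamma$ is the linear map of $C$. There are phases $\omega_s\in\{\pm1,\pm i\}$ such that

$$P_{y_s}C^sP_k=\omega_sP_{k'}C^s .$$

She sends the stabilizer state

$$\frac1{\sqrt2}\sum_{s=0}^1(-1)^{\zeta s}\,\omega_s^{-1}\,|s\rangle|y_s\rangle .$$

Bob applies $C$ to the data, controlled on the first qubit. He then applies $P_y$, controlled on the value $y$ of the second register. The state becomes

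$$\frac1{\sqrt2}\sum_s(-1)^{\zeta s}|s\rangle|y_s\rangle\otimes P_{k'}C^s|\psi\rangle .$$

He measures the second register in the Hadamard basis. The outcome $m$ is uniform, and it multiplies branch $s$ by $(-1)^{m\cdot y_s}$. The result is the desired state, with pad $k'$ on the data and pad

$$Z^{\,\zeta\,\oplus\,m\cdot(k\oplus\Gamma k)}$$

on the control. Rules 1 and 2 give the program.

Averaging Alice's state over $\zeta$ removes the terms off-diagonal in $s$. Averaging over $k'$ then makes $y_s$ uniform for each $s$. ∎

The next two gadgets adapt the routing technique of [5, 9]. The second also uses angle doubling, as in [24].

**Lemma 5.** *Let $f$ have a $(w,h)$-program, and let $G$ be a unitary of Bob's choice on a $j$-qubit register. Using at most $2jh2^w$ Bell pairs from Alice, Bob can apply $P''G^fP'$ to the register, where the Pauli operators $P'$ and $P''$ have $(w+1,6h)$-programs. Alice's state does not depend on $G$, and averaged over its fresh randomness it is maximally mixed.*

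*Proof.* Bob keeps an array of $j$-qubit cells indexed by $u\in\{0,1\}^w$. He puts the register in cell $0^w$ and blank qubits in the others. He executes his own permutations by relabeling the cells.

For each execution of a permutation $\sigma$ of Alice, and each $u$, she supplies $j$ Bell pairs. Their left halves are placed at input position $u$ and their right halves at output position $\sigma(u)$. The right halves carry a fresh uniform pad $p_u$, so the state is maximally mixed whatever $\sigma$ is. Bob measures each cell $u$ with input position $u$ in the Bell basis, obtaining $m_u$. This moves its content to cell $\sigma(u)$ and multiplies it by $P_{p_u\oplus m_u}$.

After one run of the program, the register is in cell $(0^{w-1},f)$. Bob applies $G$ to cell $(0^{w-1},1)$ and runs the program again with fresh pairs. The register returns to cell $0^w$, and it has not interacted with the other contents.

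The operators $P'$ and $P''$ collect the Pauli operators acquired in the two runs. To compute one of their bits, execute both runs on $w$ work bits that hold the current cell $u$. Before each relevant step, let Alice add the corresponding bit of $p_u$ to the output, and let Bob add that of $m_u$. This takes at most $6h$ steps, and the work bits end at $0^w$. ∎

**Lemma 6.** *Suppose a qubit's pad has $(w,h)$-programs, and Bob chooses a multiple $\theta$ of $2\pi/2^r$. By $r$ uses of Lemma 5, he can apply $R(\theta)$ to the plaintext. The new pad has $(w',h')$-programs, where $w'=w+3r$ and $h'=29^rh$. At most $2^{w'}h'$ Bell pairs are used, and Alice's state does not depend on $\theta$.*

*Proof.* We maintain a bit $f_j$ such that, before round $j$, the plaintext has received $R(\theta-f_j2^j\theta)$. Initially $f_0=1$.

In round $j$, apply Lemma 5 with $f=f_j$ and $G=R(2^j\theta)$. Let $a_j$ be the $X$ bit of the pad after multiplication by $P'$. The plaintext receives $R((-1)^{a_j}f_j2^j\theta)$, so the invariant holds with $f_{j+1}=f_ja_j$. Since $2^r\theta$ is a multiple of $2\pi$, the rotation is exact after rounds $0,\dots,r-1$.

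Suppose $f_j$ and the pad have $(w_j,h_j)$-programs. Then $a_j$ has a $(w_j+1,7h_j)$-program, and the new pad has $(w_j+1,13h_j)$-programs. By Rule 3, $f_{j+1}$ has a $(w_j+3,29h_j)$-program. The number of pairs is at most $\sum_{j<r}2\cdot2^{w+3j}\,29^jh\le2^{w'}h'$. ∎

### 4.2 The scheme

**1. Key generation.** Alice chooses a uniform data pad $k_0$. She prepares the states of Lemma 4 for $C_1,\dots,C_L$, with successive pads $k_1,\dots,k_L$. She then prepares the states of Lemma 6 for every rotation in part (b), and those of Lemma 5 for every gate in part (c). This needs only her own permutations in the programs, which do not depend on Bob's outcomes or angles.

**2. Encryption.** Alice applies $P_{k_0}$ to the data and sends it with the evaluation key. For QPCE she also sends the random pairs of Step 1 in the clear.

**3. Evaluation.** Bob proceeds through the three parts of the circuit.

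- In part (a), he uses Lemma 4 for each $C_g$.
- In part (b), he applies Clifford gates directly and rotations by Lemma 6. New ancillas have pad zero.
- In part (c), he measures the controls. The plaintext outcome $s_g$ is his outcome XOR the $X$ bit of that control's pad, so it has a program. For $g=L,\dots,1$, he applies Lemma 5 to the data with $f=s_g$ and $G=C_g^{-1}$.

He returns the output qubits and all his measurement outcomes.

**4. Decryption.** Alice evaluates the programs on her randomness and Bob's outcomes, computes the final pad, and removes it.

## 5 Example

We illustrate the gadgets by hand. No experiments are reported.

Let $C$ swap two qubits, and write pads as $a_1a_2b_1b_2$. Take $k=1000$, $k'=0001$ and $\zeta=0$. Then $y_0=1001$ and $y_1=0101$. We have

$$(X\otimes Z)(X\otimes I)=I\otimes Z,\qquad (I\otimes XZ)\,C\,(X\otimes I)=-(I\otimes Z)\,C ,$$

so $\omega_0=1$ and $\omega_1=-1$. Alice sends $(|0\rangle|1001\rangle-|1\rangle|0101\rangle)/\sqrt2$. After the controlled swap, the data has pad $I\otimes Z$ in both branches, and the control has pad $Z^{m_1\oplus m_2}$. The outcome $m$ affects only the control, which no later gate of part (a) touches.

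For $\theta=\pi/4$, Lemma 6 first applies $R(\pi/4)$. It then applies $R(\pi/2)$ if $a_0=1$, and $R(\pi)$ if $a_0=a_1=1$. The total plaintext angle is $\pi/4$, $-\pi/4+\pi/2$, or $-\pi/4-\pi/2\pm\pi$. Each equals $\pi/4$ modulo $2\pi$.

## 6 Performance analysis

Items 1–3 prove Theorem 2.

**1. The scheme is correct.** Lemmas 4 and 6 evaluate parts (a) and (b) exactly, up to the tracked pads. The outcomes of the gadget measurements are uniform, so they do not disturb the plaintext.

In part (c), $s_g$ has the same distribution as in the unencrypted circuit. If the data pad is $P$, Lemma 5 applies $C_g^{-s_g}$ to the plaintext and changes the pad to

$$P''\,C_g^{-s_g}P'P\,C_g^{s_g}.$$

This is a Pauli operator, because $C_g$ is Clifford. Alice can compute it from $s_g$, $P$, $P'$ and $P''$. No later gadget is conditioned on this pad, so it needs no short program.

**2. The scheme is perfectly secure.** List the gadgets of Lemmas 4 and 5 in the order in which Bob uses them. Their sizes are public. Each has fresh randomness, either $(k_g,\zeta_g)$ or the pads $p_u$. Neither the ciphertext nor any earlier gadget depends on this randomness.

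For every value of the earlier randomness, the last gadget averages to the maximally mixed state. It therefore factors out of the message. The same argument then applies to the preceding gadget, and so on. Finally only the ciphertext remains, and averaging over $k_0$ makes it maximally mixed and independent of the reference.

Alice sends nothing further, so this also holds against a dishonest Bob with unlimited power. If she repeats QPCE to obtain a successful flag, she should fix the number of repetitions beforehand.

**3. The scheme has polynomial size and Pauli decryption.** Let $K$ be the number of qubits in the test circuit. After part (a), all pads have $(2,6N+1)$-programs, regardless of $L$. A Clifford circuit replaces each pad bit by an XOR of at most $2K$ pad bits. A rotation layer changes the parameters as in Lemma 6. Hence every $s_g$ has a $(w_*,h_*)$-program with

$$w_*=2+3rd,\qquad h_*=(6N+1)(2K)^{d+1}\,29^{rd}+1 .$$

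The evaluation key has $L(2N+1)$ qubits for part (a), and at most $(dK+2LN)2^{w_*}h_*$ Bell pairs for the rest. For fixed $d$, this is polynomial in the circuit size and $2^r$. Each permutation is a table of polynomial size, so both parties run in polynomial time. This proves Theorem 2. ∎

Theorem 3 follows by applying Theorem 2 to the circuit of Theorem 1, with $d=3$ and $2^r=O(L/\varepsilon)$. The random pairs are independent of the data, and only the angles depend on $\alpha$. ∎

The table compares the available schemes for QPCE with an $(n+1)$-qubit output. Size is measured in terms of $n$, $1/\tau$ and $1/\varepsilon$.

| Scheme | Security | Qubits kept by Alice | Qubits returned | Decryption measurements | Size |
|---|---|---|---|---|---|
| Gong et al. [14], using [3] | perfect | $M$ | $n+1+M$ | $M$ | polynomial |
| Computational QHE [5, 6] | computational | 0 | $n+1$ | 0 | polynomial |
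| Methods of [2, 9–11] on the circuit of [14] | perfect | 0 | $n+1$ | 0 | exponential |
| Theorem 3 | perfect | 0 | $n+1$ | 0 | polynomial |

**4. Limits on the reply.** Our classical string has polynomial length, so the scheme is not compact in the strict sense of [2]. For this class of filters, no perfectly secure scheme can be. Part (ii) below applies the random access code argument of [8, 25].

**Proposition 1.** *Consider a non-interactive scheme that implements $U_\alpha$ with error at most $1/4$ for every filter $\alpha$, where Alice's operations do not depend on $\alpha$.*

*(i) If Alice keeps only classical information, the reply contains at least $n+1$ qubits.*

*(ii) If the scheme is perfectly secure and $\Lambda\ge2$, the reply contains at least $0.09\lfloor\Lambda/2\rfloor$ bits and qubits in total. This holds for any number of copies, even if Alice has quantum memory.*

*Proof.* (i) Take $\alpha=0$, and let the flag and target be maximally entangled with a reference. If the reply contains $j$ qubits, the final state has Schmidt number at most $2^j$ across the cut with the reference. Its overlap with the maximally entangled state is then at most $2^{j-n-1}$. This overlap must be at least $3/4$, so $j\ge n+1$.

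(ii) Put $k=\lfloor\Lambda/2\rfloor$. For $b\in\{0,1\}^k$, let $\alpha_b$ interpolate linearly between the values $\alpha_b(i/k)=\pi b_i/2$, and be constant below $1/k$. Its slope is at most $\pi k/2\le\Lambda$.

Let input $i$ consist of the flag $|+\rangle$, the target $|0\rangle$ and copies of $\rho_i=\mathrm{diag}(i/k,1-i/k,0,\dots,0)$. On this input, measuring the decrypted flag gives $b_i$ with probability at least $3/4$.

Give Alice purifications of her input and all her operations. Her message has the same state for every $i$. By Uhlmann's theorem, she can encrypt input $1$ and later switch to any input $i$ by acting on her own registers. She can thus choose $i$ after the reply arrives.

Let $b$ be uniform. Before the reply, her registers are independent of $b$. After a reply of length $c$, they have mutual information at most $2c$ with $b$. Independence of the $b_i$ and Fano's inequality make this information at least $k(1-H_2(1/4))$, where $H_2$ is the binary entropy. Hence $c\ge0.09k$. ∎

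## 7 Conclusion and future work

Ciphertext dimension reduction can be carried out non-interactively, with perfect security and polynomial resources, by a client who has no quantum memory between the two messages and makes no decryption measurements. The quantum cost of decryption falls from $M$ adaptive measurements to one Pauli operator on the output.

The price is a larger evaluation key and a longer classical key update than in [14]. Both are polynomials of high degree. Preparing the key takes more gates than running the unencrypted algorithm, although these gates are all Clifford and can be applied before the data exists. Reducing the degree is the main practical problem. We also leave open whether the classical string can be removed at polynomial cost when the threshold is fixed before encryption, a case that Proposition 1(ii) does not cover.
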